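\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\renewcommand{\epsilon}{\varepsilon}

\title{\textbf{The Sharp Exponent for the Stochastic Allen-Cahn Equation\\ with Logarithmic Potential and Rough Noise}}
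\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when the stochastic Allen-Cahn equation with logarithmic potential can be solved if the noise is rough in space. The noise coefficient behaves like $(1-u^2)^\gamma$ and the spatial covariance like $|x-y|^{-\alpha}$; one-dimensional space-time white noise corresponds to $\alpha=1$. In every dimension, a solution exists if and only if $\gamma\ge(2+\alpha)/4$. In that case it is unique, probabilistically strong and strictly separated from the pure phases, and the reciprocal of the separation gap has moments of all orders. Below the threshold there is not even a martingale solution, on any time interval. We obtain the threshold from a necessary and sufficient integral test for general singular potentials, which extends the critical exponent $3$ of Mueller and Pardoux to all dimensions and to degenerate noise. The proof compares, from above and from below, the action of the singular drift with the occupation measure near the pure phases.

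\vspace*{4mm}
\noindent
\textbf{AMS Subject Classification:} 35K67, 35R60, 60H15.

\vspace*{4mm}
\noindent
\textbf{Key words:} stochastic Allen-Cahn equation, logarithmic potential, rough noise, separation property, non-existence, critical exponent.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}
Phase field models describe a binary mixture by an order parameter $u$ with values in $[-1,1]$, the two endpoints being the pure phases. In the model of Allen and Cahn \cite{AC}, the parameter relaxes along the gradient of the energy $\int_D\frac12|\nabla u|^2+F(u)$. The entropy of mixing dictates the potential
\begin{equation*}
F_{\log}(a):=(1+a)\ln(1+a)+(1-a)\ln(1-a)-c_0a^2,\qquad a\in(-1,1),\quad c_0>1,
\end{equation*}
whose derivative diverges, very slowly, at $\pm1$. Including thermal fluctuations leads to the problem
\begin{equation}\label{AC}
\begin{alignedat}{2}
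&du-\Delta u\,dt+F'(u)\,dt=g\,dt+h(u)\,dW\quad&&\text{in }(0,T)\times D,\\
&\partial_{\bf n}u=0&&\text{on }(0,T)\times\partial D,\\
&u(0)=u_0&&\text{in }D.
\end{alignedat}
\end{equation}
The basic question is whether the potential alone can hold $u$ inside $(-1,1)$ against the noise.

\smallskip
Bertacco \cite{B} gave a positive answer for $F_{\log}$ when the driving Brownian motions do not depend on the space variable and their coefficients are Lipschitz functions vanishing at $\pm1$. Strict separation from the pure phases was then studied in \cite{BOS,OS}, and ergodicity in \cite{SZ1,SZ2}. These works apply It\^o's formula to singular functions of $u$, and so they need a function-valued noise. For example, the recent paper \cite{SZ2} treats $h(u)=(1-u^2)^\gamma$ with $\gamma\ge1$ and a trace-class covariance. Thermal noise, however, is rough in space, and the usual mobility $1-u^2$ suggests $\gamma=1/2$.

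\smallskip
For rough noise the sharp results known to us concern dimension one and non-degenerate coefficients. Mueller \cite{M} and Mueller and Pardoux \cite{MuP} showed that a drift $u^{-m}$ keeps the heat equation with space-time white noise away from zero if $m>3$, and does not if $m<3$. The case $m=3$ with additive noise was analyzed in \cite{Z1,DMZ}. For weaker drifts one imposes the constraint by a reflection measure \cite{NP}. For the one-dimensional Cahn-Hilliard equation with additive noise, the explicit invariant measure has been used to decide whether this measure vanishes \cite{G,DG}. Sufficient conditions for confinement under coloured noise and power-like drifts are given in \cite{IS}.

\smallskip
We answer the question in every dimension, for noise with covariance of order $|x-y|^{-\alpha}$ and for $h(u)$ of order $(1-u^2)^\gamma$. For the logarithmic potential we prove that
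\begin{equation*}
\text{problem \eqref{AC} has a solution}\quad\Longleftrightarrow\quad\gamma\ge\frac{2+\alpha}{4},
\end{equation*}
and that the solution is then unique and strictly separated from $\pm1$. For space-time white noise the threshold is $3/4$. The coefficient $\sqrt{1-u^2}$ is below the threshold for every $\alpha>0$: although the noise is switched off at the pure phases, the equation has no solution. For a general singular potential we prove that a solution exists if and only if $(1-a^2)^pF''(a)$ fails to be integrable at both endpoints, where
\begin{equation}\label{defp}
p:=\max\Big\{0,\ \frac{2+\alpha-4\gamma}{2-\alpha}\Big\}.
\end{equation}
For additive space-time white noise $p=3$.

\smallskip
The exponent has a simple heuristic explanation. On a parabolic cylinder of radius $r$ on which $1-u$ has size $z$, the noise produces variations of order $z^\gamma r^{1-\alpha/2}$. Up to the threshold, these are comparable with $z$ when $r^2=z^{1+p}$. The drift moves the solution by $r^2F'(1-z)$, so its relative strength is $z^pF'(1-z)$. The same scaling lies behind the theory of pathwise uniqueness for H\"older coefficients, where $(2+\alpha)/4$ already appears: see \cite{MyP,RS} for uniqueness above this value, \cite{MMP} for non-uniqueness below $3/4$, and \cite{LXY} for the endpoint $3/4$. Those results concern regular drifts, for which weak solutions always exist, and we do not use them.

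\smallskip
There are two main difficulties. The first is that $u(\cdot,x)$ is not a semimartingale and no invariant measure is available in closed form. The second is that at the threshold the potential wins only by a logarithm, while estimates that are uniform over all small cylinders lose logarithms.

\smallskip
The main idea is to compare two averaged quantities: the expected measure $\mu(z)$ of the set $\{1-u\le z\}$, and the expected integral $\Phi(z)$ of the singular drift over that set. Up to rapidly decaying contributions from larger levels, we show that
\begin{equation*}
c\,z^{-p}\mu(z)\le\Phi(z)\le C\,z^{-p}\mu(z).
\end{equation*}
The upper bound holds for all potentials. It follows from a pathwise Harnack inequality between consecutive scales, and gives existence and separation. The lower bound holds when the drift is weak. It follows from a local extinction argument, and gives non-existence. These bounds replace the occupation time formula in Feller's classification of boundaries \cite{F}. Their closest precedent is Zambotti's representation of the reflection measure as a renormalized occupation measure, for additive space-time white noise \cite{Z2}. Our barriers follow the pathwise method of \cite{NP}, and the extinction mechanism is the one behind the compact support property \cite{MuPe,K}.

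\smallskip
Section \ref{sec:main} contains the assumptions and the statements. In Section \ref{sec:approx} we prove the pathwise bounds and solve an approximated problem. The comparison between $\Phi$ and $\mu$ occupies Section \ref{sec:est}, and the theorems are proved in Section \ref{sec:proofs}. The appendix contains a weighted bound for stochastic convolutions.

\section{Notation, assumptions, and main results}\label{sec:main}
\subsection{Notation}
Let $D\subset\R^d$, $d\ge1$, be a bounded connected Lipschitz domain, and set $B(x,r):=\{y\in\overline D:|y-x|\le r\}$. For $x\in\overline D$ and $r\le1$ the measure of $B(x,r)$ is comparable with $r^d$. We write $\langle\cdot,\cdot\rangle$ for integration over $D$. The letters $c,C$ denote positive constants which may change from line to line.

Let $(P_t)$ be the heat semigroup with Neumann boundary condition. It satisfies $P_t1=1$ and has a symmetric kernel $G_t(x,y)$, which is continuous on $(0,\infty)\times\overline D\times\overline D$ and obeys
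\begin{equation}\label{gauss}
c\,t^{-d/2}e^{-C|x-y|^2/t}\le G_t(x,y)\le C\,t^{-d/2}e^{-c|x-y|^2/t},\qquad 0<t\le1;
\end{equation}
see \cite{GS}. Given $x\in\overline D$ and $r\in(0,1]$, we use the weight and the norm
\begin{equation*}
w_r(y):=e^{|y-x|/r},\qquad \|f\|_r:=\|f/w_r\|_{L^\infty(D)} .
\end{equation*}
Note that $w_{r/2}=w_r^2$. For $|k|\le4$ and $0<\tau\le r^2$, the upper bound in \eqref{gauss} and Jensen's inequality give
\begin{equation}\label{weights}
G_\tau(y,y')w_r(y')^k\le Cw_r(y)^k\tau^{-d/2}e^{-c|y-y'|^2/\tau},\qquad c\,w_r^k\le P_\tau w_r^k\le C\,w_r^k .
\end{equation}

We also recall Kato's inequality. Suppose that $f(t)=P_{t-t_1}f(t_1)+\int_{t_1}^tP_{t-s}k(s)\,ds$ with integrable $f(t_1)$ and $k$. If $j\in C^2(\R)$ is concave and $j',j''$ are bounded, then
\begin{equation}\label{kato}
j(f(t))\ge P_{t-t_1}j(f(t_1))+\int_{t_1}^tP_{t-s}\big[j'(f(s))k(s)\big]\,ds\qquad\text{a.e.\ in }D.
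\end{equation}
For square integrable data this is the chain rule for variational solutions, and the general case follows by approximation in $L^1$. Choosing $j$ equal to zero on $[0,\infty)$ and negative elsewhere gives the \emph{maximum principle}: if $f(t_1)\ge0$ and $k\ge0$ a.e.\ on $\{f<0\}$, then $f\ge0$.

\subsection{Assumptions}
\noindent
\textbf{(A1) - The potential.} The function $F\in C^2(-1,1)$ satisfies $F'(a)\to\pm\infty$ as $a\to\pm1$, and
\begin{equation*}
F''(a)\ge-c_F,\qquad (1-a^2)F''(a)\le C\big(1+|F'(a)|\big),\qquad a\in(-1,1),
\end{equation*}
for some $c_F\ge0$. This includes $F_{\log}$ and the power-like potentials of \cite{SZ2}.

\smallskip
\noindent
\textbf{(A2) - The noise.} On a filtered probability space satisfying the usual conditions, $W$ is a Gaussian noise, white in time, in the sense of \cite{Dal}. Thus $\int_0^t\langle f(s),dW(s)\rangle$ has quadratic variation $\int_0^t\mathcal Q(f(s))\,ds$ for a non-negative quadratic form $\mathcal Q$. We assume one of the following:
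\begin{itemize}
\item[-] $d=1$ and $\mathcal Q(f)=\int_Df^2$, in which case we set $\alpha:=1$;
\item[-] $\mathcal Q(f)=\int_D\int_Dq(x,y)f(x)f(y)\,dx\,dy$, where $q$ is symmetric, $|q(x,y)|\le C|x-y|^{-\alpha}$ and $0<\alpha<\min\{2,d\}$.
\end{itemize}
The coefficient $h:(-1,1)\to\R$ is locally Lipschitz, and $|h(a)|\le C(1-a^2)^\gamma$ for some $\gamma\ge0$.

\smallskip
\noindent
\textbf{(A3) - The data.} The functions $u_0\in C(\overline D)$ and $g\in L^\infty((0,\infty)\times D)$ are deterministic, and $\|u_0\|_\infty<1$.

\smallskip
The non-existence results also require the matching lower bounds.

\smallskip
\noindent
\textbf{(A2)$_+$ - Lower bounds on the noise.} Besides (A2), we have $h(a)\ge c(1-a^2)^\gamma$ and, in the coloured case, $q(x,y)\ge c|x-y|^{-\alpha}$.

\begin{remark}
For Riesz kernels, $\alpha<2$ is the condition under which the linear heat equation has function-valued solutions \cite{Dal}. By \eqref{gauss}, the covariance $(I-\Delta)^{-2\delta}$ satisfies both bounds on $q$ with $\alpha=d-4\delta$, provided $\max\{0,d/4-1/2\}<\delta<d/4$. Bounded kernels satisfy (A2) for every admissible $\alpha$.
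\end{remark}

\subsection{Main results}
\begin{definition}
A \emph{solution} to \eqref{AC} on $[0,T]$ is an adapted process $u$ such that, almost surely, $u\in C([0,T];L^1(D))$, $|u|<1$ a.e.\ in $(0,T)\times D$, $F'(u)\in L^1((0,T)\times D)$, and
\begin{equation}\label{mild}
u(t)=P_tu_0+\int_0^tP_{t-s}\big(g(s)-F'(u(s))\big)\,ds+\int_0^tP_{t-s}\big(h(u(s))\,dW(s)\big),\qquad t\in[0,T].
\end{equation}
A \emph{martingale solution} is a solution on some filtered probability space carrying a noise with covariance $\mathcal Q$.
\end{definition}

No moment condition is imposed, and $u$ is allowed to touch $\pm1$ on a null set. We shall see that every solution is continuous on $[0,T]\times\overline D$.

\begin{theorem}\label{th:log}
Let $F=F_{\log}$ and $T>0$, and assume (A2) and (A3).
\begin{itemize}
\item[(i)] If $\gamma\ge(2+\alpha)/4$, then on any given probability space problem \eqref{AC} has a unique solution. It satisfies
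\begin{equation}\label{sep}
\E\sup_{[0,T]\times\overline D}(1-u^2)^{-n}<\infty\qquad\text{for every }n\ge1.
\end{equation}
\item[(ii)] If $\gamma<(2+\alpha)/4$ and (A2)$_+$ holds, then \eqref{AC} has no martingale solution on $[0,T]$.
\end{itemize}
\end{theorem}

By \eqref{sep}, all derivatives of $F_{\log}$ along the solution are bounded, with moments of all orders. For comparison, the $L^1$ bound on the $n$-th derivative in \cite{B} requires coefficients vanishing to order $n+1$. Theorem \ref{th:log} is a special case of the next two results, in which $p$ is given by \eqref{defp}.

\begin{theorem}\label{th:test}
Assume (A1)-(A3) and let $T>0$. If
\begin{equation}\label{test}
\int_{-1}^0(1-a^2)^pF''(a)\,da=+\infty\qquad\text{and}\qquad\int_0^1(1-a^2)^pF''(a)\,da=+\infty,
\end{equation}
then \eqref{AC} has a martingale solution on $[0,T]$. Under (A2)$_+$, condition \eqref{test} is also necessary.
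\end{theorem}

\begin{theorem}\label{th:sep}
Assume (A1)-(A3) and let $T>0$. If
\begin{equation}\label{strong}
(1-a^2)^p|F'(a)|\to\infty\qquad\text{as }|a|\to1,
\end{equation}
then on any given probability space problem \eqref{AC} has a unique solution, and \eqref{sep} holds.
\end{theorem}

\begin{remark}
Suppose that (A2)$_+$ holds and that $F''$ is comparable with $(1-a^2)^{-m-1}$ near $\pm1$, where $m>0$. Then a martingale solution exists exactly when $m\ge p$, and it is unique and separated when $m>p$. When \eqref{test} holds but \eqref{strong} fails, we make no claim about uniqueness or separation. In that borderline range, separation is known to depend on the constant in front of the drift \cite{DMZ}.
\end{remark}

\section{Pathwise bounds and the approximated problem}\label{sec:approx}
Assumption (A2) remains true if $\gamma$ is decreased, and $p=0$ for all $\gamma\ge(2+\alpha)/4$. We may therefore suppose that $\gamma\le(2+\alpha)/4<1$. Set
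\begin{equation*}
\theta:=\frac{2-\alpha}{2(1-\gamma)}=\frac2{1+p},\qquad\kappa:=\frac{2-\alpha}{8},
\end{equation*}
so that $4\kappa\le\theta\le2$. Whenever a radius $r\in(0,1]$ and a level $z$ appear together, they are related by $z=r^\theta$. Then
\begin{equation}\label{scaling}
z^\gamma r^{1-\alpha/2}=z,\qquad r^2=z^{1+p}\le z .
\end{equation}

The change $u\mapsto-u$ gives a problem of the same type, so it suffices to study the phase $+1$. Let $u$ be a solution and put $v:=1-u\in[0,2]$. After replacing $W$ by $-W$ we have
\begin{equation}\label{eqv}
dv=\big(\Delta v+\beta(v)+e\big)\,dt+\sigma\,dW,\qquad \beta(a):=F'(1-a)-F'(0)+c_F(1-a).
\end{equation}
Here $\sigma=h(1-v)$ satisfies $|\sigma|\le Cv^\gamma$, and $|e|\le c_e:=|F'(0)|+c_F+\|g\|_\infty$. The function $\beta$ is non-increasing, with $\beta(1)=0$ and $\beta(0^+)=+\infty$. For $s>0$, let $\ell(s)\in(0,1)$ be the unique root of
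\begin{equation*}
\ell=s\,\beta(\ell).
\end{equation*}
It increases with $s$. \emph{Until the end of Section \ref{sec:second}, constants do not depend on $\beta$ unless we say so.}

Let $Z_s(t):=\int_s^tP_{t-s'}(\sigma(s')\,dW(s'))$, so that $Z_s(t)=Z_0(t)-P_{t-s}Z_0(s)$. Since $\sigma$ is bounded, Lemma \ref{lem:conv} with $r=1$ provides a random variable $\Theta$ such that
\begin{equation}\label{Theta}
\|Z_s(t)\|_\infty\le\Theta\,(t-s)^\kappa\quad(0\le s\le t\le T),\qquad\E\,\Theta^n\le C_n\quad(n\ge1).
\end{equation}

\begin{lemma}\label{lem:barrier}
Consider times $t_1+\tau$ with $0\le\tau\le s$. Suppose that $|Z_{t_1}(t_1+\tau)|\le\Xi:=P_\tau\Xi_0$ for all such $\tau$, where $\Xi_0\ge0$ is bounded. Then, at these times and for every $l\in(0,1]$,
\begin{align}
v&\le P_\tau v(t_1)+l+(\beta(l)+c_e)\tau+2\Xi,\label{up}\\
v&\ge\tfrac12P_\tau v(t_1)-c_e\tau-2\Xi,\label{low1}\\
v&\ge(\tau/s)\,\ell(s)-c_e\tau-2\Xi.\label{low2}
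\end{align}
Inequality \eqref{up} remains true if a bounded non-positive drift is added to \eqref{eqv}.
\end{lemma}
\begin{proof}
The function $f:=v-Z_{t_1}$ solves the heat equation with the integrable source $\beta(v)+e$. We compare it with three barriers.

Where $f>P_\tau v(t_1)+l+(\beta(l)+c_e)\tau+\Xi$, we have $v>l$, so the source is at most $\beta(l)+c_e$. Where $f<\frac12P_\tau v(t_1)-c_e\tau-\Xi$, we have $v<1$, so the source is at least $-c_e$. Where $f<(\tau/s)\ell(s)-c_e\tau-\Xi$, we have $v<\ell(s)$, so the source is at least $\ell(s)/s-c_e$. By the maximum principle the three sets are null. It remains to add $Z_{t_1}$.
\end{proof}

\begin{lemma}\label{lem:global}
Every solution is continuous on $[0,T]\times\overline D$. Its modulus of continuity depends only on $\Theta$, $u_0$, $c_e$, $D$ and on bounds for $|\beta|$ on compact subsets of $(0,2)$. If $\Theta(t_2-t_1)^\kappa\le1/8$, then a.e.\ in $D$
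\begin{equation}\label{localflux}
\int_{t_1}^{t_2}P_{t_2-s}\big[\beta(v)\one_{\{v\le1/4\}}\big](s)\,ds\le v(t_2)-Z_{t_1}(t_2)+c_e(t_2-t_1).
\end{equation}
Moreover,
\begin{equation}\label{globalflux}
\int_0^T\!\!\int_D\beta(v)\one_{\{v\le1/4\}}\le C(1+\Theta)^{1/\kappa}.
\end{equation}
\end{lemma}
\begin{proof}
Applying \eqref{up} to $1-u$ and to $1+u$, with constant $\Xi$, we get
\begin{equation*}
\|u(t_1+\tau)-P_\tau u(t_1)\|_\infty\le l+\big(c_e+\beta(l)+|\beta(2-l)|\big)\tau+2\Theta\tau^\kappa .
\end{equation*}
Choose first $l$ and then $s$ small. Then $u$ is uniformly close to $P_tu_0$ on $[0,2s]$, and to $P_{t-ks}u(ks)$ on $[(k+1)s,(k+3)s]$ for each integer $k\ge0$. For fixed $s$ these functions are equicontinuous, by the continuity of the heat kernel. The intervals overlap, so the first assertion follows.

Next, take a concave non-decreasing $j\in C^2(\R)$ with $j(a)=a$ for $a\le1/2$ and $j'(a)=0$ for $a\ge3/4$. Let $f=v-Z_{t_1}$. Since $|Z_{t_1}|\le1/8$, we have $j'(f)=1$ where $v\le1/4$, and $\beta(v)\ge0$ where $j'(f)>0$. Also $j(f(t_1))\ge0$ and $j(f(t_2))\le f(t_2)$. Thus \eqref{kato} gives \eqref{localflux}. To obtain \eqref{globalflux}, integrate over $D$ and cover $[0,T]$ by $C(1+\Theta)^{1/\kappa}$ admissible intervals.
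\end{proof}

If $F'$ and $h$ are truncated outside $[-1+\delta,1-\delta]$, they become Lipschitz. Picard iteration in $L^n(\Omega;C([0,T]\times\overline D))$, based on \eqref{window} below, then gives a unique solution. Letting $\delta\to0$, we obtain a unique \emph{local solution} to \eqref{AC}, defined up to the first time $\tau_*>0$ at which $\|u\|_\infty$ approaches $1$. Its law does not depend on the probability space, and every solution coincides with it before $\tau_*$.

We approximate $F$ by more singular potentials, so that the approximations remain in $(-1,1)$. For $\lambda\in(0,1)$ let
\begin{equation*}
F_\lambda'(a):=F'(a)+\lambda a(1-a^2)^{-1/\kappa}.
\end{equation*}
The constants $c_F$ and $c_e$ are unchanged. The corresponding functions $\beta_\lambda$ converge to $\beta$ locally uniformly, and $\beta_\lambda\ge\beta$ on $(0,1]$.

\begin{lemma}\label{lem:approx}
Problem \eqref{AC} with potential $F_\lambda$ has a solution $u_\lambda$ on $[0,T]$. The laws of $u_\lambda$, $\lambda\in(0,1)$, are tight in $C([0,T]\times\overline D)$.
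\end{lemma}
\begin{proof}
Set $\sigma=0$ after $\tau_*$, so that \eqref{Theta} holds. For $s\le t<\tau_*\wedge T$, inequality \eqref{low2} gives
\begin{equation*}
1-u_\lambda(t)\ge\ell_\lambda(s)-c_es-2\Theta s^\kappa .
\end{equation*}
For small $s$ we have $\ell_\lambda(s)\ge c_\lambda s^{\kappa/(1+\kappa)}$. Hence the right-hand side is positive for some random $s<\tau_*\wedge T$. The same argument applies to $1+u_\lambda$, so $\tau_*>T$. Tightness follows from Lemma \ref{lem:global} and \eqref{Theta}.
\end{proof}

\section{Uniform estimates}\label{sec:est}
Let $u$ be any solution. Fix an integer $N\ge2$, and use the weight $\varpi(t):=(t(T-t))^{N+2}$ to suppress the ends of the time interval. For $z\in(0,1]$ define
\begin{gather*}
\mu(z):=\E\int_0^T\!\!\int_D\one_{\{v\le z\}}\,\varpi,\qquad
\Phi(z):=\E\int_0^T\!\!\int_D\beta(v)\one_{\{v\le z\}}\,\varpi,\\
\Lambda(z):=\E\int_0^T\!\!\int_D\min\{1,(z/v)^N\}\,\varpi .
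\end{gather*}
The function $\Lambda$ is a smoothed version of $\mu$. It is locally Lipschitz, and
\begin{equation}\label{Lambda}
\mu\le\Lambda,\qquad\Lambda(z)\ge cz^N,\qquad\Lambda(z)\le4^N\Lambda(2^{-\theta}z),\qquad z\Lambda'(z)=N\big(\Lambda(z)-\mu(z)\big)\ \text{ a.e.}
\end{equation}

Given $x\in\overline D$, $r\in(0,1]$ and $t\in[r^2,T]$, we measure the solution and the noise near $(t,x)$ in units of $z=r^\theta$:
\begin{equation*}
S_r:=\frac{\|v(t-r^2)\|_r}{z},\qquad X_r:=1+S_r+\frac{\ell(r^2)}{z},\qquad
\Theta_r:=\sup_{t-r^2\le t_1<t_2\le t}\Big(\frac{r^2}{t_2-t_1}\Big)^{\kappa}\frac{\|Z_{t_1}(t_2)\|_r}{z}.
\end{equation*}
We omit the dependence on $(t,x)$. Note that $X_r\le4/z$. The symbols $\E_r$ and $\Prob_r$ denote conditioning on $\mathcal F_{t-r^2}$, with respect to which $S_r$ and $X_r$ are measurable. By \eqref{weights}, on any subinterval of $[t-r^2,t]$ of length $\delta r^2$ we can use Lemma \ref{lem:barrier} with
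\begin{equation}\label{Xi}
\Xi=C\delta^\kappa\Theta_r\,z\,P_\tau w_r\le C'\delta^\kappa\Theta_r\,z\,w_r .
\end{equation}

\begin{lemma}\label{lem:local}
For every $n\ge1$,
\begin{equation*}
\sup_{t-r^2\le s\le t}\|v(s)\|_r\le Cz\,(X_r+\Theta_r),\qquad\E_r\Theta_r^n\le C_nX_r^{\gamma n}.
\end{equation*}
The same bounds hold, with the same constants, if a bounded non-positive drift is added to \eqref{eqv}.
\end{lemma}
\begin{proof}
The first bound is \eqref{up} with $l=\ell(r^2)$, combined with \eqref{weights}, \eqref{scaling} and \eqref{Xi}. It implies $|\sigma|\le Cz^\gamma(X_r+\Theta_r)^\gamma w_r^\gamma$ on $[t-r^2,t]$. For large $n$, Lemma \ref{lem:conv} and \eqref{scaling} now give
\begin{equation*}
\E_r\Theta_r^n\le C\,\E_r(X_r+\Theta_r)^{\gamma n}\le CX_r^{\gamma n}+C(\E_r\Theta_r^n)^\gamma .
\end{equation*}
The left-hand side is finite because $\sigma$ is bounded. Since $\gamma<1$ and $X_r\ge1$, the last term can be absorbed. Smaller $n$ follow by Jensen's inequality.
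\end{proof}

We shall average over $(t,x)$ by means of
\begin{equation*}
\A_r[Y]:=\E\int_{J_r}\int_DY(t,x)\,\varpi(t)\,dx\,dt,\qquad J_r:=\{t:2r^2\le t\le T-2r^2\}.
\end{equation*}
For $t\in J_r$, the values of $\varpi$ on $[t-r^2,t]$ are comparable with $\varpi(t)$. Within distance $3r^2$ of $\{0,T\}$ we have $\varpi\le Cz^{N+2}$.

Let $b>0$. Lemma \ref{lem:local} and Markov's inequality, with $(1-\gamma)n\ge N+2$, show that
\begin{equation*}
\E_r\big[(1+\Theta_r)^2\one_{\{1+\Theta_r\ge bX_r\}}\big]\le C_bX_r^{-N}\le C_b\min\big\{1,\big(z/v(t-r^2,x)\big)^N\big\}.
\end{equation*}
Consequently
\begin{equation}\label{bignoise}
\A_r\big[(1+\Theta_r)^2\one_{\{1+\Theta_r\ge bX_r\}}\big]\le C_b\Lambda(z).
\end{equation}

\subsection{First estimate}
Consider the event that $v$ reaches the level $z$ near $(t,x)$:
\begin{equation*}
\T_r:=\big\{v\le z\ \text{ at some point of }[t-r^2,t]\times B(x,r)\big\}.
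\end{equation*}
Clearly $\T_{r/2}\subset\T_r$. On this event $v$ is typically of order $z$ in the whole neighbourhood, in the following sense.

\begin{lemma}\label{lem:first}
For all $r\in(0,1]$ we have $\A_r[X_r^2\one_{\T_r}]\le C\Lambda(z)$.
\end{lemma}
\begin{proof}
We first prove a Harnack inequality: for every $\eta>0$,
\begin{equation}\label{harnack}
X_{r/2}\le\eta X_r+C_\eta(1+\Theta_r)\qquad\text{on }\T_{r/2}.
\end{equation}
Put $t_0=t-r^2$ and apply Lemma \ref{lem:barrier} on $[t_0,t]$. On $\T_{r/2}$ there are $\tau\in[3r^2/4,r^2]$ and $y\in B(x,r/2)$ with $v(t_0+\tau,y)\le z$. Evaluating \eqref{low1} and \eqref{low2} at this point gives
\begin{equation*}
\ell(r^2)+P_\tau v(t_0)(y)\le Cz(1+\Theta_r).
\end{equation*}
By the lower bound in \eqref{gauss}, for every $R\ge1$,
\begin{equation*}
r^{-d}\int_{B(x,Rr)}v(t_0)\le C_R\,z(1+\Theta_r).
\end{equation*}
Outside $B(x,Rr)$ we have $v(t_0)\le zS_rw_r\le e^{-R}zS_rw_r^2$. We split $v(t_0)$ into these two parts and use \eqref{up} with $l=\ell(r^2)$, obtaining
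\begin{equation*}
v(t-r^2/4)\le Ce^{-R}zS_rw_r^2+C_R\,z(1+\Theta_r)w_r .
\end{equation*}
Since $w_r^2=w_{r/2}$ and $\ell(r^2/4)\le\ell(r^2)$, a large $R$ gives \eqref{harnack}.

Distinguishing which term on the right of \eqref{harnack} is larger, we find
\begin{equation*}
X_{r/2}^2\one_{\T_{r/2}}\le4\eta^2X_r^2\one_{\T_r}+4C_\eta^2(1+\Theta_r)^2\one_{\{1+\Theta_r\ge\eta X_r/C_\eta\}}.
\end{equation*}
We average this over $J_r\times D$ and use \eqref{bignoise}. The times in $J_{r/2}\setminus J_r$ contribute at most $Cz^{-2}z^{N+2}\le C\Lambda(z)$. Hence, by \eqref{Lambda}, the ratio $H(r):=\A_r[X_r^2\one_{\T_r}]/\Lambda(r^\theta)$ satisfies
\begin{equation*}
H(r/2)\le4^{N+1}\eta^2H(r)+C_\eta' .
\end{equation*}
Choose $\eta$ with $4^{N+1}\eta^2=1/2$. As $H$ is bounded on $(1/2,1]$, it is bounded on $(0,1]$.
\end{proof}

\subsection{Second estimate}\label{sec:second}
\begin{lemma}\label{lem:second}
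For all $z\in(0,1/4]$ we have $\Phi(z)\le Cz^{-p}\Lambda(z)$, with $C$ independent of $\beta$.
\end{lemma}
\begin{proof}
On the event $\{\Theta r^{2\kappa}\le1/8\}$ we apply \eqref{localflux} to $[t-r^2,t]$. By \eqref{gauss} and Lemma \ref{lem:local}, for a.e.\ $x$,
\begin{equation}\label{box}
r^{-d}\int_{t-r^2}^{t-r^2/2}\!\!\int_{B(x,r)}\beta(v)\one_{\{v\le z\}}\le Cz\,(X_r+\Theta_r)\one_{\T_r}.
\end{equation}
The indicator may be inserted because the left-hand side vanishes outside $\T_r$. Since
\begin{equation*}
(X_r+\Theta_r)\one_{\T_r}\le2X_r\one_{\T_r}+\Theta_r\one_{\{\Theta_r\ge X_r\}},
\end{equation*}
Lemma \ref{lem:first} and \eqref{bignoise} bound the average of the right-hand side of \eqref{box} by $Cz\Lambda(z)$.

Each point of $[2r^2,T-3r^2]\times D$ lies in the domain of integration in \eqref{box} for a set of $(t,x)\in J_r\times D$ of measure at least $cr^{d+2}$. By Fubini's theorem, the part of $\Phi(z)$ coming from these times and from the event $\{\Theta r^{2\kappa}\le1/8\}$ is at most $Cr^{-2}z\Lambda(z)=Cz^{-p}\Lambda(z)$.

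By \eqref{globalflux} and \eqref{Theta}, the remaining times contribute at most $Cz^{N+2}$, and the remaining event at most $C_kr^k$ for every $k$. Both contributions are bounded by $C\Lambda(z)$.
\end{proof}

\subsection{Third estimate}\label{sec:third}
We turn to the reverse bound. In this subsection we assume (A2)$_+$, that $p>0$, and that for some $z_*\in(0,1/4]$
\begin{equation}\label{weak}
\beta(a)\le a^{-p}\qquad\text{for }0<a\le z_* .
\end{equation}
We only consider levels $z\le z_*$. Then $r^2\beta(z)\le z$, hence $\ell(r^2)\le z$ and $X_r\le2+S_r$.

We push the solution down by changing the measure. Given $K,R>0$, let
\begin{equation*}
f:=Kr^{\alpha/2-d-1}\one_{B(x,(R+1)r)},\qquad
\frac{d\widetilde\Prob}{d\Prob}:=\exp\Big(-\int_{t-r^2}^t\langle f,dW\rangle-\frac{r^2}2\mathcal Q(f)\Big).
\end{equation*}
The two measures agree on $\mathcal F_{t-r^2}$, and by (A2)
\begin{equation}\label{cost}
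\E_r\big[(d\widetilde\Prob/d\Prob)^2\big]=e^{r^2\mathcal Q(f)}\le\exp\big(CK^2(R+1)^{2d}\big).
\end{equation}
By Girsanov's theorem, under $\widetilde\Prob$ the process $v$ solves \eqref{eqv} with a new noise of the same covariance and with an additional drift $-\Gamma$ on $[t-r^2,t]$. Here $\Gamma=\sigma\int_Dq(\cdot,y)f(y)\,dy$, or $\Gamma=\sigma f$ in the white case. This function is bounded and non-negative. By (A2)$_+$ and \eqref{scaling},
\begin{equation}\label{sink}
\Gamma\ge cKr^{-1-\alpha/2}v^\gamma=cK\Big(\frac vz\Big)^\gamma\frac z{r^2}\qquad\text{on }B(x,Rr)\cap\{0<v\le1\}.
\end{equation}
Under $\widetilde\Prob$ we define $Z$ and $\Theta_r$ using the new noise. Then \eqref{up} and Lemma \ref{lem:local} hold with constants independent of $K$ and $R$.

The next lemma says that a solution of moderate size becomes small with positive probability.

\begin{lemma}\label{lem:push}
For every $A\ge1$ and $\epsilon\in(0,1]$ there are $c_{A,\epsilon},r_{A,\epsilon}>0$, independent of $(t,x)$ and $N$, such that for $r\le r_{A,\epsilon}$
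\begin{equation*}
\Prob_r(S_{r/2}\le\epsilon)\ge c_{A,\epsilon}\qquad\text{on }\{S_r\le A\}.
\end{equation*}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:local} there is $L=L(A)\ge1$, independent of $K$ and $R$, such that the event
\begin{equation*}
\mathcal G:=\{\Theta_r\le L,\ \ v\le Lzw_r\text{ on }[t-r^2,t]\times D\}
\end{equation*}
satisfies $\widetilde\Prob_r(\mathcal G)\ge1/2$ on $\{S_r\le A\}$. Let $\delta\in(0,1/2)$ and $R:=\ln(L/\delta)$. On $\mathcal G$ we have $v\le\delta zw_r^2$ outside $B(x,Rr)$, and $v\le L^2z/\delta$ inside. We take $r$ so small that $L^2z/\delta\le1$.

Let $t_1:=t-r^2/4-\delta r^2$. At times $t_1+\tau$, $0\le\tau\le\delta r^2$, consider the barrier
\begin{equation*}
\overline f:=\frac{L^2z}{\delta}\Big(1-\frac\tau{\delta r^2}\Big)+C\delta zP_\tau w_r^2+\Xi,
\end{equation*}
where $\Xi$ is as in \eqref{Xi} and $CP_\tau w_r^2\ge w_r^2$. On $\mathcal G$ it dominates $v$ at $\tau=0$. Wherever $v-Z_{t_1}>\overline f$ we have $v>\delta zw_r^2$. Such a point lies in $B(x,Rr)$ and satisfies $\delta z<v\le1$. By \eqref{weak} and \eqref{sink}, the total drift there is at most
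\begin{equation*}
\big(\delta^{-p}+c_e-cK\delta^\gamma\big)\frac z{r^2}\le-\frac{L^2}{\delta^2}\,\frac z{r^2},
\end{equation*}
if $K=K(L,\delta)$ is large. The maximum principle gives $v-Z_{t_1}\le\overline f$, and therefore
\begin{equation*}
v(t-r^2/4)\le C(\delta+L\delta^\kappa)\,z\,w_r^2\qquad\text{on }\mathcal G.
\end{equation*}
For a small $\delta=\delta(A,\epsilon)$ this implies $S_{r/2}\le\epsilon$. Finally, \eqref{cost} and the Cauchy-Schwarz inequality give $\Prob_r(\mathcal G)\ge\frac14\exp(-CK^2(R+1)^{2d})$.
\end{proof}

Once the solution is small, it becomes still smaller with high probability, unless the singular drift supplies mass. To state this, define
\begin{equation*}
\Hc_r(\epsilon):=\Big\{S_r\le1,\ \ \frac{\langle v(t-r^2),w_r^{-2}\rangle}{zr^d}\le\epsilon\Big\},\qquad
Y_r:=\frac1{zr^d}\int_{t-r^2}^t\big\langle\beta(v)\one_{\{v\le z\}},w_r^{-2}\big\rangle\,ds .
\end{equation*}
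Since $\int_Dw_r^{-1}\le Cr^d$, we have $\{S_r\le c\epsilon\}\subset\Hc_r(\epsilon)$ for $\epsilon\le1$.

\begin{lemma}\label{lem:death}
There are $\epsilon_0,\nu>0$ such that, whenever $\epsilon\le\epsilon_0$ and $z^p\le\epsilon^2$,
\begin{equation*}
\Prob_r\big(\{Y_r\le\epsilon^2\}\setminus\Hc_{r/2}(\epsilon/2)\big)\le\epsilon^\nu\qquad\text{on }\Hc_r(\epsilon).
\end{equation*}
\end{lemma}
\begin{proof}
Put $t_0=t-r^2$, and choose
\begin{equation*}
\nu_1:=\frac\kappa{10d},\qquad\nu_2:=\frac{(1-\gamma)\nu_1}2,\qquad K:=\epsilon^{\nu_2},\qquad e^{2R}:=\epsilon^{-\nu_1}.
\end{equation*}
We work under $\widetilde\Prob_r$, on $\Hc_r(\epsilon)$, and with $\epsilon$ small.

\emph{Step 1: the mass stays small.} For $k\in\{2,4\}$ set
\begin{equation*}
m_k(s):=\frac{\langle v(s),w_r^{-k}\rangle}{zr^d},\qquad\varphi_k(s):=\frac{e^{(t-s)/r^2}P_{t-s}w_r^{-k}}{zr^d}.
\end{equation*}
By \eqref{weights}, $\varphi_k$ is comparable with $w_r^{-k}/(zr^d)$. Let $\zeta$ be the first time at which the running integral defining $Y_r$ exceeds $\epsilon^2$, with $\zeta=t$ if $Y_r\le\epsilon^2$. By \eqref{weak},
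\begin{equation*}
\beta(v)+e\le\beta(v)\one_{\{v\le z\}}+v/r^2+c_e .
\end{equation*}
We test the equation with $\varphi_k$. The exponential factor cancels the term $v/r^2$, and $c_e$ contributes at most $Cr^2/z=Cz^p\le C\epsilon^2$. Thus there is a continuous martingale $M_k$ with $M_k(t_0)=0$ such that, for $t_0\le s_1\le s_2\le\zeta$,
\begin{equation}\label{mass}
\langle v,\varphi_k\rangle(s_2)+\int_{s_1}^{s_2}\langle\Gamma,\varphi_k\rangle\,ds\le\langle v,\varphi_k\rangle(s_1)+C\epsilon^2+M_k(s_2)-M_k(s_1).
\end{equation}
Take $k=2$ and $s_1=t_0$. The left-hand side is then dominated by the non-negative martingale $C\epsilon+M_2(s_2\wedge\zeta)$. It follows that
\begin{equation}\label{mass2}
\widetilde\Prob_r\Big(\sup_{[t_0,\zeta]}m_2>\epsilon^{1/2}\Big)\le C\epsilon^{1/2},\qquad
\widetilde\E_r\,m_2(s\wedge\zeta)+\widetilde\E_r\int_{t_0}^\zeta\frac{\langle\Gamma,w_r^{-2}\rangle}{zr^d}\,ds'\le C\epsilon .
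\end{equation}

\emph{Step 2: the solution is small pointwise.} Let $\delta:=\epsilon^{1/(2d)}\le1/4$ and
\begin{equation*}
\mathcal G:=\Big\{Y_r\le\epsilon^2,\ \ \sup_{[t_0,t]}m_2\le\epsilon^{1/2},\ \ \Theta_r\le\delta^{-\kappa/2}\Big\}.
\end{equation*}
By \eqref{mass2} and Lemma \ref{lem:local}, $\widetilde\Prob_r(\{Y_r\le\epsilon^2\}\setminus\mathcal G)\le C\epsilon^{\nu_2}$. For $s\in[t_0+r^2/4,t]$ we apply \eqref{up} on $[s-\delta r^2,s]$ with $l=\delta^{\theta/2}z$. By \eqref{weak} we have $(\beta(l)+c_e)\delta r^2\le Cl$, and by \eqref{weights} we have $P_{\delta r^2}v\le C\delta^{-d/2}m_2\,zw_r^2$. Hence, on $\mathcal G$,
\begin{equation}\label{smallsup}
v(s)\le C\big(\epsilon^{1/4}+\delta^{\theta/2}+\delta^{\kappa/2}\big)zw_r^2\le\epsilon^{2\nu_1}zw_r^2 .
\end{equation}
In particular $S_{r/2}\le1$ on $\mathcal G$.

\emph{Step 3: the mass decreases.} For $s\in[t_0+r^2/4,t_0+r^2/2]$, the event
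\begin{equation*}
\mathcal G_s:=\{s\le\zeta,\ \ v(s)\le\epsilon^{2\nu_1}zw_r^2\text{ on }D\}
\end{equation*}
belongs to $\mathcal F_s$, and it contains $\mathcal G$ by \eqref{smallsup}. On $\mathcal G_s$ we have $v(s)\le\epsilon^{\nu_1}z$ in $B(x,Rr)$, so that \eqref{sink} gives $\Gamma\ge c\epsilon^{-\nu_2}v/r^2$ there. Outside this ball, $w_r^{-2}\le\epsilon^{\nu_1}\le\epsilon^{\nu_2}$. Therefore, at time $s$ and on $\mathcal G_s$,
\begin{equation*}
v\,w_r^{-4}\le C\epsilon^{\nu_2}(r^2\Gamma+v)\,w_r^{-2}\qquad\text{in }D.
\end{equation*}
We average over $s$ and use \eqref{mass2}: the mean value in $s$ of $\widetilde\E_r[m_4(s)\one_{\mathcal G_s}]$ is at most $C\epsilon^{1+\nu_2}$.

Now apply \eqref{mass} with $k=4$, on $\mathcal G_s$, between $s$ and $(t-r^2/4)\wedge\zeta$. This yields
\begin{equation*}
\widetilde\E_r\big[m_4(t-r^2/4)\one_{\mathcal G}\big]\le C\,\widetilde\E_r\big[m_4(s)\one_{\mathcal G_s}\big]+C\epsilon^2 .
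\end{equation*}
Averaging over $s$ bounds the left-hand side by $C\epsilon^{1+\nu_2}$. The mass in the definition of $\Hc_{r/2}$ equals $2^{d+\theta}m_4(t-r^2/4)$. By Markov's inequality, $\widetilde\Prob_r(\mathcal G\setminus\Hc_{r/2}(\epsilon/2))\le C\epsilon^{\nu_2}$.

Finally, by \eqref{cost}, the total variation distance between $\Prob_r$ and $\widetilde\Prob_r$ is at most $C\epsilon^{\nu_2}|\ln\epsilon|^d$. The lemma follows with $\nu=\nu_2/2$.
\end{proof}

\begin{lemma}\label{lem:third}
For every $\eta>0$ there are $C_\eta,z_\eta>0$ such that
\begin{equation*}
\mu(z)\le\eta\Lambda(z)+C_\eta z^p\Phi(z)\qquad\text{for }z\le z_\eta .
\end{equation*}
\end{lemma}
\begin{proof}
For $k\ge1$ set $r_k:=2^{-k}r$, $z_k:=r_k^\theta$, $\epsilon_k:=\epsilon_02^{-k\theta p/4}$ and $\Hc^k:=\Hc_{r_k}(\epsilon_k)$. Since $0<\theta p<2$, we have $\epsilon_{k+1}\ge\epsilon_k/2$. After decreasing $\epsilon_0$ we also have $\sum_k\epsilon_k^\nu\le1/2$. If $z^p\le\epsilon_0^2$, then $z_k^p\le\epsilon_k^2$ for all $k$, so Lemma \ref{lem:death} applies at every scale $r_k$.

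On $\bigcap_k\Hc^k$ we have $v(t-r_k^2,x)\le z_k$ for all $k$, and hence $v(t,x)=0$. By the definition of a solution, this has probability zero for a.e.\ $(t,x)$. For such $(t,x)$, we decompose $\Hc^1$ according to the first index at which $\Hc^k$ fails:
\begin{equation*}
\Prob(\Hc^1)=\sum_{k\ge1}\Prob\big((\Hc^1\cap\dots\cap\Hc^k)\setminus\Hc^{k+1}\big)\le\sum_{k\ge1}\big(\epsilon_k^\nu\,\Prob(\Hc^1)+\epsilon_k^{-2}\,\E Y_{r_k}\big).
\end{equation*}
Thus $\Prob(\Hc^1)\le2\sum_k\epsilon_k^{-2}\E Y_{r_k}$. By Fubini's theorem and \eqref{scaling},
\begin{equation*}
\A_r[Y_{r_k}]\le C\frac{r_k^2}{z_k}\Phi(z_k)\le C2^{-k\theta p}z^p\Phi(z).
\end{equation*}
Summing over $k$, we get $\A_r[\one_{\Hc^1}]\le Cz^p\Phi(z)$.

Let $A\ge1$. For small $r$, Lemma \ref{lem:push} gives $\Prob(S_r\le A)\le C_A\Prob(\Hc^1)$. Since $\{v(t,x)\le z\}\subset\T_r$, Lemma \ref{lem:first} now yields
\begin{align*}
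\mu(z)&\le\A_r[\one_{\{S_r\le A\}}]+A^{-2}\A_r[X_r^2\one_{\T_r}]+Cz^{N+2}\\
&\le C_Az^p\Phi(z)+C(A^{-2}+z^2)\Lambda(z).
\end{align*}
It remains to choose first $A$ large and then $z_\eta$ small.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}
Since $|\beta'(z)|=F''(1-z)+c_F$, the condition at $+1$ in \eqref{test} is equivalent to
\begin{equation}\label{testbeta}
\int_0^1z^p|\beta'(z)|\,dz=\infty .
\end{equation}
This always holds if $p=0$. If \eqref{testbeta} fails, then $p>0$, and dominated convergence gives
\begin{equation}\label{tozero}
z^p\beta(z)=\int_z^1(z/a)^p\,a^p|\beta'(a)|\,da\to0\qquad\text{as }z\to0.
\end{equation}
In particular, \eqref{strong} implies \eqref{test}.

\subsection{Existence of a martingale solution}
Assume \eqref{test}. We identify $W$ with the sequence of its coordinate Brownian motions. By Lemma \ref{lem:approx} and Skorokhod's theorem, we may suppose that $(u_\lambda,W_\lambda)\to(u,W)$ almost surely along a sequence $\lambda\to0$, with $u_\lambda\to u$ uniformly. The increments of $W$ are independent of the past of $(u,W)$, since this property passes to the limit. Let $\Lambda$ be defined by $v=1-u$, and let $\Lambda_\lambda,\Phi_\lambda$ be the quantities associated with $u_\lambda$ and $\beta_\lambda$.

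By \eqref{globalflux} and Fatou's lemma, with the convention $\beta(0)=+\infty$,
\begin{equation}\label{fatou}
\E\int_0^T\!\!\int_D\beta(v)^+<\infty .
\end{equation}
The same holds at the other pure phase. Hence $|u|<1$ a.e., and $F'(u)$ is integrable. We have to show that the drifts $F_\lambda'(u_\lambda)$ do not concentrate.

By (A1), $z|\beta'(z)|\le C(1+\beta(z))$ on $(0,1]$. So $1+\beta(z/2)\le C_1(1+\beta(z))$ for some $C_1$. Fix $N$ with $2^N>C_1$. For $a\in(0,1]$,
\begin{equation*}
\int_0^1\min\{1,(z/a)^N\}|\beta'(z)|\,dz\le\beta(a)+\sum_{k\ge0}2^{-Nk}\beta(2^{-k-1}a)\le C(1+\beta(a)),
\end{equation*}
and for $a>1$ the integral is smaller than for $a=1$. Therefore \eqref{fatou} implies $\int_0^1\Lambda(z)|\beta'(z)|\,dz<\infty$. Comparing with \eqref{testbeta}, we obtain
\begin{equation*}
\liminf_{z\to0}z^{-p}\Lambda(z)=0 .
\end{equation*}
For fixed $z$ we have $\Lambda_\lambda(z)\to\Lambda(z)$, and the constant in Lemma \ref{lem:second} does not depend on $\lambda$. Since $\Phi_\lambda$ is non-decreasing, it follows that
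\begin{equation*}
\lim_{z\to0}\,\limsup_{\lambda\to0}\,\Phi_\lambda(z)\le C\liminf_{z\to0}z^{-p}\Lambda(z)=0 .
\end{equation*}
Again, the same holds at the other pure phase. By Vitali's theorem, $F'_\lambda(u_\lambda)\to F'(u)$ in $L^1(\Omega\times(t_1,t_2)\times D)$ whenever $0<t_1<t_2<T$. The drifts also converge uniformly on a random initial time interval, because $\|u_0\|_\infty<1$. They therefore converge in probability in $L^1((0,t_2)\times D)$.

Finally, $h(u_\lambda)\to h(u)$ boundedly and a.e. Hence, for bounded $\varphi$,
\begin{equation*}
\int_0^t\mathcal Q\big((h(u_\lambda(s))-h(u(s)))P_{t-s}\varphi\big)\,ds\to0\qquad\text{almost surely}.
\end{equation*}
Stochastic integrals converge in probability when the Wiener processes converge and the integrands converge in probability in $L^2$ with respect to time \cite[Lemma 2.1]{DGT}. We can thus pass to the limit in \eqref{mild}, tested with $\varphi$. This shows that $u$ is a martingale solution on $[0,t_2]$. As $T$ and $t_2<T$ are arbitrary, the first part of Theorem \ref{th:test} is proved.

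\subsection{Strict separation and uniqueness}
Assume \eqref{strong}. By the previous subsection there is a martingale solution on $[0,T+1]$. We apply Section \ref{sec:est} on this longer interval, with arbitrary $N$. By Lemma \ref{lem:second},
\begin{equation*}
\beta(z)\mu(z)\le\Phi(z)\le Cz^{-p}\Lambda(z).
\end{equation*}
Since $z^p\beta(z)\to\infty$, we have $\mu(z)\le\Lambda(z)/N$ for small $z$. Then $z\Lambda'\ge(N-1)\Lambda$ by \eqref{Lambda}, and so
\begin{equation*}
\Lambda(z)\le Cz^{N-1}.
\end{equation*}

Let $z$ be small and put $t_z:=z^{1/(N+2)}\ge2r^2$. Suppose that $v(s,y)\le z$ at some point of $[t_z,T]\times\overline D$. Then $\T_r$ occurs for all $(t,x)\in[s,s+r^2]\times B(y,r)$, and $\varpi(t)\ge cz$ at these times. By Lemma \ref{lem:first},
\begin{equation*}
\Prob\Big(\min_{[t_z,T]\times\overline D}v\le z\Big)\le\frac{C\,\A_r[\one_{\T_r}]}{z\,r^{d+2}}\le Cz^{N-2-(d+2)/\theta}.
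\end{equation*}
For earlier times, \eqref{low1}, (A3) and \eqref{Theta} give, for every $k$,
\begin{equation*}
\Prob\Big(\min_{[0,t_z]\times\overline D}v\le z\Big)\le\Prob(\Theta t_z^\kappa\ge c)\le C_kz^k .
\end{equation*}
Since $N$ and $k$ are arbitrary, these bounds and their analogues for $1+u$ prove \eqref{sep}.

In particular, the lifetime of the local solution satisfies $\tau_*>T$ almost surely. The law of the local solution does not depend on the probability space, so it is a solution satisfying \eqref{sep} on any given space. Every other solution coincides with it before $\tau_*$. This proves Theorem \ref{th:sep}.

\subsection{Non-existence}
Assume (A2)$_+$ and suppose that \eqref{test} fails. By symmetry we may assume that \eqref{testbeta} fails. Then $p>0$, and \eqref{weak} holds by \eqref{tozero}. Suppose that a martingale solution exists on $[0,T]$. We derive two incompatible bounds on $\mu$.

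\smallskip
\emph{Step 1: for every $N>p+3$ we have $\mu(z)\le C_Nz^{N-2}$.} Put $n:=N-1-p$ and $\rho(z):=z^{-p}\Lambda(z)$. Lemma \ref{lem:third} with $\eta=1/N$, together with \eqref{Lambda}, gives
\begin{equation*}
\big(z^{1-N}\Lambda(z)\big)'\ge-C_2\,z^{p-N}\Phi(z)\qquad\text{for a.e.\ }z\le z_\eta .
\end{equation*}
Integrating from $z$ to any $\bar z\le z_\eta$, we obtain
\begin{equation}\label{volterra}
\rho(z)\le C(\bar z)z^n+C_2\int_z^{\bar z}\Big(\frac za\Big)^n\Phi(a)\,\frac{da}a,\qquad0<z\le\bar z,
\end{equation}
where $C_2$ does not depend on $\bar z$. The function $\Phi$ is bounded by \eqref{globalflux}, and hence so is $\rho$. On the other hand, since $v>0$ a.e.\ and $\mu\le\Lambda$,
\begin{equation*}
\Phi(z)=\beta(z)\mu(z)+\int_0^z\mu(a)|\beta'(a)|\,da\le\Big(z^p\beta(z)+\int_0^za^p|\beta'(a)|\,da\Big)\sup_{a\le z}\rho(a).
\end{equation*}
The factor in parentheses tends to zero. Choose $\bar z$ so that it is at most $1/(2C_2)$ on $(0,\bar z]$.

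For $\delta>0$, the number $M_\delta:=\sup_{z\le\bar z}\rho(z)/(z^{n-1}+\delta)$ is finite, and $C_2\Phi(a)\le\frac12M_\delta(a^{n-1}+\delta)$ for $a\le\bar z$. Moreover,
\begin{equation*}
\int_z^\infty\Big(\frac za\Big)^n(a^{n-1}+\delta)\,\frac{da}a\le z^{n-1}+\delta .
\end{equation*}
Thus \eqref{volterra} gives $M_\delta\le C(\bar z)+M_\delta/2$. Letting $\delta\to0$, we find $\rho(z)\le2C(\bar z)z^{n-1}$, which proves the claim.

\smallskip
\emph{Step 2: for every $z_0\in(0,1)$ and all small $s>0$,}
\begin{equation}\label{support}
\Prob\big(v\le z_0\text{ on }[s,2s]\times\overline D\big)>0 .
\end{equation}
We change the measure as in Section \ref{sec:third}, now with $f\equiv K$ on $[0,T]\times D$. The additional drift satisfies $-\Gamma\le-cK\sigma$. By \eqref{Theta} there is $L$, independent of $K$, with $\widetilde\Prob(\Theta\le L)\ge1/2$. We work on this event.

Let $\delta:=1-\|u_0\|_\infty$. If $s$ is small, independently of $K$, then $\Xi:=L(2s)^\kappa\le z_0/4$, and \eqref{up} with $l=\delta/4$ gives $v\le2-\delta/2$ on $[0,2s]$. On this interval we compare $v-Z_0$ with the barrier $2(1-t/s)^++z_0/2+\Xi$. Where the barrier is exceeded, $z_0/2<v\le2-\delta/2$. There $\beta(v)$ is bounded and $\sigma$ is bounded below, so the total drift is at most $-2/s$ if $K$ is large. By the maximum principle, $v\le z_0/2+2\Xi\le z_0$ on $[s,2s]$. Since the two measures are equivalent, \eqref{support} follows.

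\smallskip
\emph{Step 3: a polynomial lower bound.} Let $c_*:=c_{1,1}$ be the constant of Lemma \ref{lem:push}, which does not depend on $N$. Fix $r_0\le r_{1,1}$ with $r_0^2<T/2$, and set $r_k:=2^{-k}r_0$ and $z_k:=r_k^\theta$. Choose $s<T/4$ as in Step 2, and let $\pi_0>0$ be the probability in \eqref{support}.

For $t\in[s+r_0^2,2s+r_0^2]$ and $x\in D$ we have $\Prob(S_{r_0}\le1)\ge\pi_0$. Applying Lemma \ref{lem:push} $k$ times, we get
\begin{equation*}
\Prob\big(v(t-r_k^2,x)\le z_k\big)\ge\Prob(S_{r_k}\le1)\ge\pi_0c_*^k .
\end{equation*}
The times $t-r_k^2$ stay in a fixed compact subset of $(0,T)$. Integrating over $t$ and $x$, we conclude that $\mu(z_k)\ge c_Nc_*^k$ for all $k$. If $N$ is so large that $2^{-\theta(N-2)}<c_*$, this contradicts Step 1. The proof of Theorem \ref{th:test} is complete.

\subsection{The logarithmic potential}
If $\gamma\ge(2+\alpha)/4$, then $p=0$. Condition \eqref{strong} holds because $|F'_{\log}|$ diverges at $\pm1$, and Theorem \ref{th:sep} gives part (i) of Theorem \ref{th:log}. If $\gamma<(2+\alpha)/4$, then $p>0$. Since $F''_{\log}(a)=2/(1-a^2)-2c_0$, both integrals in \eqref{test} converge, and Theorem \ref{th:test} gives part (ii).

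\appendix
\section{A weighted bound for stochastic convolutions}
The following estimate is obtained by the factorization method \cite[Section 5.3]{DZ}. Recall that $\kappa=(2-\alpha)/8$.

\begin{lemma}\label{lem:conv}
Let $\sigma$ be a bounded predictable field, and let $\gamma\in[0,1)$, $x\in\overline D$, $r\in(0,1]$ and $I=[t_0,t_0+r^2]$. Put $\Sigma:=\|\sigma w_r^{-\gamma}\|_{L^\infty(I\times D)}$. Then the stochastic convolution $Z$ has a continuous version, and for every $n>(1+d/2)/\kappa$
\begin{equation*}
\E\bigg[\sup_{t_1,t_2\in I,\ t_1<t_2}\Big(\frac{r^2}{t_2-t_1}\Big)^{\kappa n}\|Z_{t_1}(t_2)\|_r^n\,\bigg|\,\mathcal F_{t_0}\bigg]\le C_n\,r^{n(1-\alpha/2)}\,\E[\Sigma^n\,|\,\mathcal F_{t_0}],
\end{equation*}
with $C_n$ independent of $x$, $r$, $t_0$ and $\sigma$.
\end{lemma}
\begin{proof}
All expectations below are conditional on $\mathcal F_{t_0}$. By \eqref{weights} and (A2), for $\tau\le r^2$ and a.e.\ $s'\in I$,
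\begin{equation*}
\mathcal Q\big(G_\tau(y,\cdot)\sigma(s')\big)\le C\,\Sigma^2w_r(y)^{2\gamma}\tau^{-\alpha/2}.
\end{equation*}
On an interval $[a,a+s]\subset I$, the factorization formula reads
\begin{equation*}
Z_a(t)=\frac{\sin\pi\kappa}\pi\int_a^t(t-t')^{\kappa-1}P_{t-t'}V(t')\,dt',\qquad V(t'):=\int_a^{t'}(t'-s')^{-\kappa}P_{t'-s'}\big(\sigma(s')\,dW(s')\big).
\end{equation*}
Since $1-\alpha/2-2\kappa=2\kappa$, the Burkholder-Davis-Gundy inequality gives
\begin{equation*}
\E|V(t',y)|^n\le Cs^{\kappa n}w_r(y)^{\gamma n}\,\E\Sigma^n .
\end{equation*}
As $\int_Dw_r^{(\gamma-1)n}\le Cr^d$, it follows that $\E\|V(t')/w_r\|_{L^n(D)}^n\le Cs^{\kappa n}r^d\,\E\Sigma^n$. By \eqref{weights} we also have $\|P_\tau V\|_r\le C\tau^{-d/(2n)}\|V/w_r\|_{L^n(D)}$. H\"older's inequality in time now shows that $Z_a$ is continuous and that
\begin{equation}\label{window}
\E\sup_{a\le t\le a+s}\|Z_a(t)\|_r^n\le Cs^{2\kappa n}\Big(\frac{r^2}s\Big)^{d/2}\E\Sigma^n .
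\end{equation}

For $j\ge0$, cover $I$ by fewer than $2^{j+1}$ subintervals of length $s=2^{-j}r^2$, with left endpoints spaced by $s/2$. Every $[t_1,t_2]\subset I$ lies in one of these intervals $[a,a+s]$ with $s\le4(t_2-t_1)$, and
\begin{equation*}
Z_{t_1}(t_2)=Z_a(t_2)-P_{t_2-t_1}Z_a(t_1).
\end{equation*}
By \eqref{weights} and \eqref{window}, the expectation in the statement is at most
\begin{equation*}
C\,r^{4\kappa n}\,\E\Sigma^n\sum_{j\ge0}2^{j(1+d/2-\kappa n)}.
\end{equation*}
The series converges, and $4\kappa=1-\alpha/2$.
\end{proof}

\end{document}
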